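\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[authoryear]{natbib}

\newcommand{\real}{\mathbb{R}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cx}{\mathcal{X}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\cg}{\mathcal{G}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{exmp}{Example}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\title{\bf Inadmissibility in multivariate one-sided testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A multivariate one-sided test asks whether a normal mean vector is zero or lies in a given cone, such as the positive orthant. When the covariance matrix is unknown, the classical solution is the likelihood ratio test of Perlman (1969). Uniformly more powerful tests of the same size are known. They also reject more often under the null, so they leave open whether the likelihood ratio test is admissible in the sense of Wald. We show that it is not. Another test has the same null rejection probability at every covariance matrix and strictly higher power at every nonzero mean. This holds for all sample sizes, all nontrivial critical values, and every closed convex cone other than a ray or a linear subspace. The conclusion also holds for the union-intersection test, and for the improvements proposed by Tang (1994) and by Wang and McDermott (1998). These results follow from a general criterion for the inadmissibility of a test whose boundary is not analytic.
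\end{abstract}

\section{Introduction}\label{sec:intro}

When a treatment is assessed on $p$ outcomes, the direction of any effect is often known in advance. The mean vector $\mu$ is then either zero or a point of a cone $C$. Multiple endpoints in a clinical trial lead to the positive orthant, and repeated measurements with a monotone trend lead to the cone of ordered means. A test directed at $C$ can have more power there than Hotelling's $T^2$. See \citet{ss} for many applications.

\citet{kudo} derived the likelihood ratio test (LRT) for a known covariance matrix $\Sigma$, and \citet{perlman} derived it for unknown $\Sigma$. The null distribution of the statistic depends on $\Sigma$, so the critical value is set for the worst case. Table~\ref{tab:null} shows the result for two outcomes. The test is conservative, especially when the outcomes are negatively correlated.

\begin{table}[ht]
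\centering
\caption{\label{tab:null}Large sample null rejection probabilities of size $0.05$ tests against the positive quadrant. At correlation $r$ the first row is $\frac12P(\chi_1^2>5.138)+(\frac14+\frac{\arcsin r}{2\pi})P(\chi_2^2>5.138)$.}
\begin{tabular}{lccccc}
Correlation & $-0.9$ & $-0.5$ & $0$ & $0.5$ & $0.9$\\
\midrule
Likelihood ratio test & $0.017$ & $0.024$ & $0.031$ & $0.037$ & $0.045$\\
Any similar test & $0.050$ & $0.050$ & $0.050$ & $0.050$ & $0.050$\\
\end{tabular}
\end{table}

The unused level can be turned into power. \citet{tang} showed that the LRT for a half-space containing $C$ is similar and is uniformly more powerful. \citet{wm} obtained another such test by conditioning on a statistic that is sufficient under the null. \citet{pw99,pw02} defended the LRT against improvements of this kind. Part of their case is visible in Table~\ref{tab:null}: the new tests make more errors of the first kind. If both errors are counted at every parameter value, as in Wald's decision theory, then the new tests do not dominate the LRT. This raises the question of whether any test does. We know of no earlier answer.

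Here we show that the LRT is inadmissible in Wald's sense. The dominating test leaves the null rejection probability exactly as it was, for every $\Sigma$, and increases the power at every $\mu\ne0$, inside or outside of $C$. The tests of Tang and of Wang and McDermott can be improved in the same way, although they have no unused level.

Two facts are responsible. First, the formula for the test statistic changes when the sample mean leaves the cone, so the boundary of the rejection region is not analytic. We use this to gain power on any bounded set of standardized alternatives, at a possible loss for distant ones. Second, when $\Sigma$ is unknown the LRT accepts some samples that lie far out in directions outside of $C$. Occasionally rejecting at those samples more than repays the loss.

Section~\ref{sec:prelim} gives notation and background on admissibility and the LRT. Section~\ref{sec:cone} introduces a class of tests containing all of those above, and proves that they are inadmissible. Section~\ref{sec:conc} has conclusions and some remaining questions.

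\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions and notations}

We observe independent $X\sim N_p(\mu,\Sigma)$ and $S\sim W_p(n,\Sigma)$, where $n\ge p\ge2$ and $\Sigma$ is an unknown positive definite matrix. A normal sample of size $n+1$ reduces to this form by sufficiency. The hypotheses are
\[
H_0:\ \mu=0\qquad\text{and}\qquad H_1:\ \mu\in C\setminus\{0\},
\]
where $C\ne\{0\}$ is a closed cone, that is, a closed set with $sC\subset C$ for all $s\ge0$. We do not assume that $C$ is convex unless we say so.

We write $|x|$ for the Euclidean norm, $\|x\|_B^2=x^\top B^{-1}x$, and $s_+=\max(s,0)$. The order on symmetric matrices is denoted $\preceq$. Put $T=S+XX^\top$. The pair $(X,T)$ takes values in the open set
\[
\cx=\{(x,T):T\text{ is positive definite and }\|x\|_T<1\}.
\]
With $K=\Sigma^{-1}$ and $\eta=K\mu$, its density is
\begin{equation}\label{eq:density}
Z(\eta,K)\exp\{\eta^\top x-\tr(KT)/2\}\,h(x,T),\qquad h(x,T)=\det(T-xx^\top)^{(n-p-1)/2},
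\end{equation}
where $Z>0$ is a normalizing constant. A test is a measurable function $\varphi:\cx\to[0,1]$. For $A\subset\cx$, the section of $A$ at $T$ is $A_T=\{x:(x,T)\in A\}$.

\begin{defn}[Admissibility]
A test $\varphi$ is inadmissible if there is a test $\varphi'$ with $\e_{\mu,\Sigma}\varphi'\le\e_{\mu,\Sigma}\varphi$ throughout $H_0$ and $\e_{\mu,\Sigma}\varphi'\ge\e_{\mu,\Sigma}\varphi$ throughout $H_1$, with strict inequality somewhere. Otherwise it is admissible.
\end{defn}

This is Wald's notion, also called $d$-admissibility. For $\alpha$-admissibility the competitor $\varphi'$ need only have level $\alpha$ \citep[Chapter 6.7]{lr}. We will prove a property that rules out both.

\begin{defn}[Strict improvability]
A test $\varphi$ is strictly improvable if there is a test $\varphi'$ such that, for every $\Sigma$,
\[
\e_{0,\Sigma}\varphi'=\e_{0,\Sigma}\varphi\qquad\text{and}\qquad \e_{\mu,\Sigma}\varphi'>\e_{\mu,\Sigma}\varphi\quad\text{for all }\mu\in\real^p\setminus\{0\}.
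\]
\end{defn}

Most admissibility results for exponential families rest on convexity. \citet{birnbaum} and \citet{stein} related admissibility to convex acceptance regions, and Stein proved in this way that Hotelling's test is admissible against $\mu\neq0$. \citet{eaton} gave a complete class for one-sided alternatives. \citet{mt} allowed nuisance parameters, and showed that the tests with convex acceptance sections form a complete class. \citet{ts} studied the inadmissibility of Hotelling's test against restricted alternatives.

A finer idea is that an admissible test must be generalized Bayes inside some convex set, and must reject outside of it. It appears in \citet{farrell}, \citet{marden} and \citet{bm}, and \citet{mp} used it for invariant tests of means with covariates. The use of analyticity to show that a rule is not generalized Bayes is also familiar from estimation \citep{sacks,brown}. Our separation argument borrows these ideas, although it does not invoke the theorems. The work here is to keep the null rejection probability fixed for all $\Sigma$, and to show that no truncation by a convex set can account for the boundary of the LRT.

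\subsection{Likelihood ratio tests}

Define
\[
a=a(x,T)=\|x\|_T^2\qquad\text{and}\qquad d=d(x,T)=\min_{\mu\in C}\|x-\mu\|_T^2.
\]
Both are continuous on $\cx$, and $0\le d\le a<1$. Minimizing along each ray of $C$ gives
\begin{equation}\label{eq:proj}
a-d=\max_{\mu\in C\setminus\{0\}}(x^\top T^{-1}\mu)_+^2\big/\|\mu\|_T^2.
\end{equation}
We now restate the test of \citet{perlman} in these terms.

\begin{prop}\label{prop:lrt}
We have $1+\|x\|_S^2=1/(1-a)$ and $1+\min_{\mu\in C}\|x-\mu\|_S^2=1/(1-d)$. The LRT rejects when
\[
\Lambda=\frac{a-d}{1-d}>b,
\]
where the nontrivial critical values are $0<b<1$.
\end{prop}

\begin{proof}
After a linear change of coordinates $T=I$, and then $S^{-1}=I+xx^\top/(1-a)$. For a unit vector $v$ and $c=x^\top v$,
\[
x^\top S^{-1}x=\frac{a}{1-a},\qquad v^\top S^{-1}x=\frac{c}{1-a},\qquad v^\top S^{-1}v=\frac{1-a+c^2}{1-a}.
\]
Hence $1+\min_{s\ge0}\|x-sv\|_S^2=1/(1-a+c_+^2)$. Minimizing over $v\in C$ and using \eqref{eq:proj} gives the second identity. The likelihood maximized over $\Sigma$ is proportional to $(1+\|x-\mu\|_S^2)^{-(n+1)/2}$. Thus the likelihood ratio is an increasing function of $(1-d)/(1-a)=1/(1-\Lambda)$.
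\end{proof}

The acceptance sections of the LRT are $\{x:(a-d)+bd\le b\}$. If $C$ is convex, then $d$ and $a-d$ are both convex in $x$. The LRT therefore belongs to the complete class of Matthes and Truax, and their theorem does not decide its admissibility.

\section{Cone tests}\label{sec:cone}

We use only a few properties of the LRT, and its competitors share them.

\begin{defn}[Cone test]\label{def:cone}
Let $b(T)$ be continuous, with $b(sT)=b(T)$ for $s>0$, and with values in a compact interval $\mathcal I\subset(0,1)$. Let $F(a,d,b)$ be continuous for $0\le d\le a<1$ and $b\in\mathcal I$, and suppose that
\begin{itemize}
\item[(F1)] $F(a,d,b)<0$ if $a<b$, and also if $a=b$ and $d>0$;
\item[(F2)] $F(a,0,b)>0$ if $a>b$;
\item[(F3)] $F(a,a,b)<0$ for all $a$.
\end{itemize}
A cone test is a test equal to $0$ on $A=\{F(a,d,b(T))<0\}$ and to $1$ on $R=\{F(a,d,b(T))>0\}$.
\end{defn}

\begin{exmp}\label{ex:lrt}
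Likelihood ratio test: take $b$ constant and $F=a-(1-b)d-b$. The test of \citet{tang} is the case where the cone is a half-space.
\end{exmp}

\begin{exmp}\label{ex:uit}
Union-intersection test \citep{st}: this rejects for large values of $\|x\|_S^2-\min_{\mu\in C}\|x-\mu\|_S^2$. By Proposition~\ref{prop:lrt} we may take $b$ constant and
\[
F=\frac a{1-a}-\frac d{1-d}-\frac b{1-b}.
\]
\end{exmp}

\begin{exmp}\label{ex:clrt}
Conditional LRT \citep{wm}: take $F$ as in Example~\ref{ex:lrt}, and let $b(T)$ solve $P_{H_0}(\Lambda>b\mid T)=\alpha$, where $0<\alpha<1/2$. By \eqref{eq:density}, the null conditional density of $T^{-1/2}X$ is spherical, positive on the unit ball, and free of $T$. Along each radius $\Lambda$ either vanishes or increases strictly from $0$ to $1$, and the latter holds for at least half of the directions. Thus the conditional probability is continuous in $(b,T)$ and strictly decreasing in $b$, and $b(T)$ is well defined, continuous and scale invariant. Since $\Lambda$ increases with $C$, the value $b(T)$ lies between the critical values for a ray and for $\real^p$. These are constants in $(0,1)$. For a half-space, $b(T)$ is constant by spherical symmetry.
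\end{exmp}

\begin{defn}[Edge]
A vector $x_0\ne0$ is an edge of $C$ if it lies in a two-dimensional subspace $V$ such that every neighborhood of $x_0$ meets both $V\setminus C$ and the interior of $C\cap V$ relative to $V$.
\end{defn}

An edge belongs to $C$, and its positive multiples are edges. Our main result is the following.

\begin{thm}\label{thm:main}
Let $\varphi$ be a cone test for a closed cone $C$ that has an edge. Suppose that either
\begin{itemize}
\item[(i)] $C\cup(-C)\ne\real^p$, or
\item[(ii)] $C$ is a half-space and $b(T)$ is constant.
\end{itemize}
Then $\varphi$ is strictly improvable.
\end{thm}

\begin{cor}\label{cor:main}
Let $C$ be a closed convex cone that is neither a ray nor a linear subspace. For all $n\ge p\ge2$, each test in Examples~\ref{ex:lrt}--\ref{ex:clrt} is strictly improvable, and hence inadmissible.
\end{cor}

\begin{proof}
There is $v\in C$ with $-v\notin C$, and there is $v'\in C$ linearly independent of $v$. Let $V$ be their span. Then $C\cap V$ is a sector with angle in $(0,\pi]$, and any nonzero vector on its boundary is an edge. Also $C$ lies in some closed half-space through the origin. If $C\cup(-C)=\real^p$, then $C$ contains the interior of that half-space and so equals it. Thus (i) or (ii) holds.
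\end{proof}

We prove Theorem~\ref{thm:main} in Section~\ref{sec:inadm}. The role of an edge is to produce a point at which no convex or concave analytic function separates acceptance from rejection.

\begin{defn}[Seam point]\label{def:seam}
Let $A$ and $R$ be disjoint open subsets of $\cx$. A point $(x,T)\in\cx$ is a seam point if the following holds for every open ball $U\subset\cx_T$ centered at $x$. If $f$ is real analytic on $U$, is convex or concave, and satisfies
\begin{equation}\label{eq:signs}
f\le0\text{ on }U\cap A_T\qquad\text{and}\qquad f\ge0\text{ on }U\cap R_T,
\end{equation}
then $f\equiv0$.
\end{defn}

\begin{prop}\label{prop:seam}
For a cone test, an edge $x_0$ and any positive definite $T$, put $x=\sqrt{b(T)}\,x_0/\|x_0\|_T$. Then $(x,T)$ is a seam point.
\end{prop}

\begin{proof}
Let $U$ and $f$ be as in Definition~\ref{def:seam}. Let $L\subset U$ be an open arc through $x$ of the ellipse $\{z\in V:\|z\|_T^2=b(T)\}$. Since $x_0$ is an edge and $C$ is a cone, $L$ contains a nonempty open subarc $L'\subset C$ and a point $v\notin C$.

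Take $z\in L'$ and $s$ near $1$. By (F1) and (F2), $sz\in A_T$ for $s<1$ and $sz\in R_T$ for $s>1$. Thus $f=0$ on $L'$, and $U\cap R_T$ is not empty. By analyticity $f=0$ on all of $L$, and so $f(v)=0$. By (F1), $v$ lies in the open set $A_T$. Hence $f$ has a local maximum at $v$.

If $f$ is convex, it must then be zero near $v$. If $f$ is concave, the maximum is global, and \eqref{eq:signs} forces $f=0$ on $U\cap R_T$. In both cases $f$ vanishes on a nonempty open set, and so $f\equiv0$.
\end{proof}

\subsection{A criterion for inadmissibility}\label{sec:criterion}

In this subsection $\varphi$ is any test, and $A,R\subset\cx$ are open sets with $\varphi=0$ on $A$ and $\varphi=1$ on $R$.

Split the coordinates into $k$ blocks of sizes $p_1,\dots,p_k$. For $\rho\in\real^k$, let $D_\rho$ be the diagonal matrix that multiplies block $i$ by $\rho_i$. We will only need $k=1$ and $k=p$. Let $\ck$ be the compact set of positive semidefinite matrices whose $k$ diagonal blocks each have trace one. If $T\succeq\lambda I$, then
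\begin{equation}\label{eq:coercive}
\tr(KD_\rho TD_\rho)\ge\lambda|\rho|^2\qquad\text{for all }K\in\ck\text{ and }\rho\in\real^k.
\end{equation}
For a unit vector $\theta$ and $K\in\ck$, define
\[
\Psi_{\theta,K}(x,T)=\max_{\rho\in[0,\infty)^k}\bigl\{\theta^\top D_\rho x-\tr(KD_\rho TD_\rho)/2\bigr\}.
\]
This is nonnegative, and by \eqref{eq:coercive} it is finite and continuous in $(\theta,K,x,T)$.

\begin{assumption}[Invariance]\label{as:inv}
The sets $A$ and $R$ are invariant under $(x,T)\mapsto(D_\rho x,D_\rho TD_\rho)$ for all $\rho\in(0,\infty)^k$.
\end{assumption}

\begin{assumption}[Hidden seams]\label{as:hidden}
There are seam points $(x_1,T_1),\dots,(x_J,T_J)$ such that, for every unit vector $\theta$ and every $K\in\ck$,
\begin{equation}\label{eq:hidden}
\max_j\Psi_{\theta,K}(x_j,T_j)<\max_j\sup_{y\in A_{T_j}}\Psi_{\theta,K}(y,T_j).
\end{equation}
\end{assumption}

The function $\Psi$ measures how strongly a distant alternative in direction $\theta$ favors a sample point and its rescalings. Assumption~\ref{as:hidden} says that every distant alternative favors some accepted point over all of the chosen seam points. That accepted point must share its value of $T$ with one of them, because we will keep the null rejection probability fixed conditionally on $T$.

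\begin{thm}\label{thm:criterion}
Under Assumptions~\ref{as:inv} and~\ref{as:hidden}, the test $\varphi$ is strictly improvable.
\end{thm}

We need two lemmas. Call a function $g$ on $\real^p$ \emph{feasible at $T$} if $g=g^+-g^-$, where $g^+$ and $g^-$ are nonnegative and continuous, with compact supports in $A_T$ and $R_T$ respectively. Call $g$ \emph{balanced} if $\int g\,dx=0$ and $\int xg\,dx=0$. The first lemma shows that feasible changes near a seam point can have any moments we choose.

\begin{lem}\label{lem:moments}
Let $(x,T)$ be a seam point and let $U\subset\cx_T$ be an open ball centered at $x$. Let $\cg$ be the set of functions feasible at $T$ with $g^\pm$ supported in $U$. If $m$ is real analytic and convex on $U$ but not affine, then
\[
g\mapsto\Bigl(\int g(z)\,dz,\ \int zg(z)\,dz,\ \int m(z)g(z)\,dz\Bigr)
\]
maps $\cg$ onto $\real^{p+2}$.
\end{lem}

\begin{proof}
The image is a convex cone. If it is not $\real^{p+2}$, it lies in a closed half-space through the origin. Then there is $(c_0,c_1,c_2)\ne0$ such that $f(z)=c_0+c_1^\top z+c_2m(z)$ has $\int fg\le0$ for all $g\in\cg$. This implies \eqref{eq:signs}. As $f$ is analytic and either convex or concave, $f\equiv0$. Since $m$ is not affine, $c_2=0$, and then $c_0=0$ and $c_1=0$. This is a contradiction.
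\end{proof}

The second lemma describes the effect of a balanced change on the power. Let $\Omega$ be the set of $\omega=(t,\theta,K)$ with $t\ge0$, $|\theta|=1$ and $K\in\ck$. On $(0,\infty)^k$ put
\[
\nu(d\rho)=(\det D_\rho)^{n+1}\prod_i\frac{d\rho_i}{\rho_i}=\prod_i\rho_i^{(n+1)p_i-1}\,d\rho_i .
\]
With $E(s)=e^s-1-s$, define
\[
\ell_\omega(x,T)=\int t^{-2}E(t\theta^\top D_\rho x)\exp\{-\tr(KD_\rho TD_\rho)/2\}\,\nu(d\rho),
\]
where $t^{-2}E(ts)$ means $s^2/2$ at $t=0$. By \eqref{eq:coercive} the integral converges locally uniformly, even for complex $x$. Thus $\ell$ is jointly continuous and is entire in $x$. For real $x$ it is nonnegative and convex in $x$, with a strictly positive Laplacian. If $g$ is balanced and compactly supported, then
\begin{equation}\label{eq:balanced}
\iint\exp\{t\theta^\top D_\rho x-\tr(KD_\rho TD_\rho)/2\}\,g(x)\,dx\,\nu(d\rho)=t^2\int\ell_\omega(x,T)g(x)\,dx.
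\end{equation}

\begin{lem}\label{lem:laplace}
As $t\to\infty$, we have $t^{-2}\log\{1+\ell_\omega(x,T)\}\to\Psi_{\theta,K}(x,T)$, uniformly over $\theta$, $K$, and $(x,T)$ in any compact subset of $\cx$.
\end{lem}

\begin{proof}
All constants below are uniform over this range. Let $q(r)=\theta^\top D_rx-\tr(KD_rTD_r)/2$, and let $r^\star$ maximize $q$ on $[0,\infty)^k$, so that $q(r^\star)=\Psi$. By \eqref{eq:coercive}, $r^\star$ is bounded and $q(r)\le\Psi-\lambda|r-r^\star|^2/2$ on $[0,\infty)^k$. The substitution $\rho=tr$ multiplies $\nu$ by $t^N$, where $N=p(n+1)$. Since $E(s)\le e^s+|s|$ and $\Psi\ge0$, we obtain $1+\ell_\omega=O(t^Ne^{t^2\Psi})$ for $t\ge1$. This gives the upper bound.

For the lower bound fix $\gamma>0$. If $\Psi\le2\gamma$, then $t^{-2}\log(1+\ell_\omega)\ge0\ge\Psi-2\gamma$. Otherwise $q\ge\Psi-\gamma>\gamma$ on a cube $r^\star+[0,\delta]^k$, with $\delta>0$ uniform. On this cube $s=t^2\theta^\top D_rx\ge t^2\gamma$, so $E(s)\ge e^s/2$ for large $t$. The density of $\nu$ increases in each coordinate, and therefore
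\[
\ell_\omega\ge\tfrac12t^{N-2}\,\nu\bigl((0,\delta]^k\bigr)\,e^{t^2(\Psi-\gamma)}.
\]
As $\gamma$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:criterion}]
\emph{Step 1: gaining power at distant alternatives.}
Let $M=M(\theta,K)$ be the left side of \eqref{eq:hidden}. By continuity and compactness, there are finite sets $Y_j\subset A_{T_j}$ and a constant $\gamma>0$ with
\[
\max_j\max_{y\in Y_j}\Psi_{\theta,K}(y,T_j)\ge M+5\gamma\qquad\text{for all }\theta,K.
\]
Choose small open balls $U_j$ about $x_j$, $B_{jy}$ about each $y\in Y_j$, and $O_j$ about $T_j$. We require the closure of $U_j\times O_j$ to lie in $\cx$ and that of $B_{jy}\times O_j$ to lie in $A$. On each of these products we also require $\Psi_{\theta,K}$ to stay within $\gamma$ of its value at the center, for all $\theta$ and $K$. By Lemma~\ref{lem:laplace}, for all large $t$ and all $\theta,K$,
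\begin{align}
1+\ell_\omega&\le e^{t^2(M+2\gamma)}\quad\text{on every }U_j\times O_j,\label{eq:upper}\\
\ell_\omega&\ge e^{t^2(M+3\gamma)}\quad\text{on at least one }B_{jy}\times O_j.\label{eq:lower}
\end{align}

Let $\cg_j$ be the cone of Lemma~\ref{lem:moments} for $(x_j,T_j)$ and $U_j$. For each $y\in Y_j$ take a continuous probability density supported in $B_{jy}$, and sum these over $y$. By Lemma~\ref{lem:moments} with $m(z)=|z|^2$, we can add an element of $\cg_j$ that makes the sum balanced. Call the result $g_j^0$. It is feasible at $T_j$. Put
\[
\Gamma^0(\omega)=\sum_j\int\ell_\omega(x,T_j)g_j^0(x)\,dx\qquad\text{and}\qquad W(\omega)=1+|\Gamma^0(\omega)|.
\]
Since $\ell_\omega\ge0$, \eqref{eq:upper} and \eqref{eq:lower} give $\Gamma^0\ge e^{t^2(M+3\gamma)}-O(e^{t^2(M+2\gamma)})$. Hence, as $t\to\infty$ and uniformly in $\theta$ and $K$,
\begin{equation}\label{eq:limits}
\Gamma^0(\omega)/W(\omega)\to1\qquad\text{and}\qquad\sup_{x\in U_1}\ell_\omega(x,T_1)/W(\omega)\to0.
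\end{equation}

\emph{Step 2: gaining power at all alternatives.}
For $g\in\cg_1$ write $\Gamma_g(\omega)=\int\ell_\omega(x,T_1)g(x)\,dx$. We claim that there are $c>0$ and a balanced $g\in\cg_1$ with
\begin{equation}\label{eq:positive}
c\,\Gamma^0(\omega)+\Gamma_g(\omega)>0\qquad\text{for all }\omega\in\Omega.
\end{equation}
Let $\bar\Omega=\Omega\cup\{\infty\}$ be the one-point compactification. Consider the functions $(c\,\Gamma^0+\Gamma_g)/W$ with $c\ge0$ and $g\in\cg_1$ balanced. By \eqref{eq:limits} each extends continuously to $\bar\Omega$, with value $c$ at $\infty$. They form a convex cone. If the claim fails, this cone misses the open convex cone of strictly positive continuous functions on $\bar\Omega$. The Hahn--Banach and Riesz theorems then give a probability measure $\pi$ on $\bar\Omega$ with
\begin{equation}\label{eq:separate}
\int\frac{c\,\Gamma^0+\Gamma_g}{W}\,d\pi\le0\qquad\text{for all such }c\text{ and }g.
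\end{equation}
Taking $c=1$ and $g=0$ shows that $\pi$ is not the point mass at $\infty$. Thus $\pi(\Omega)>0$. Define
\[
m(x)=\int_\Omega\frac{\ell_\omega(x,T_1)}{W(\omega)}\,\pi(d\omega),\qquad x\in U_1.
\]

We check that $m$ is analytic. For complex $\zeta$ we have $|E(t\zeta)|\le E(t\operatorname{Re}\zeta)+2+2t|\zeta|$. So for $t\ge1$, $x\in U_1$ and $|v|<1$,
\[
|\ell_\omega(x+iv,T_1)|\le\ell_\omega(x,T_1)+O(1).
\]
For $t\le1$ the left side is bounded by continuity. Together with \eqref{eq:limits}, this shows that the holomorphic functions $\ell_\omega(\cdot,T_1)/W(\omega)$ are uniformly bounded on a complex neighborhood of $U_1$. Hence $m$ is real analytic and may be differentiated under the integral. It is convex, and its Laplacian is positive because $\pi(\Omega)>0$. In particular $m$ is not affine.

By Lemma~\ref{lem:moments} there is a balanced $g\in\cg_1$ with $\int mg=1$. By Fubini's theorem $\int(\Gamma_g/W)\,d\pi=1$, contradicting \eqref{eq:separate}. This proves \eqref{eq:positive}.

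\emph{Step 3: spreading the change over nearby values of $T$.}
With $c$ and $g$ from \eqref{eq:positive}, put $g_1=cg_1^0+g$, and $g_j=cg_j^0$ for $j>1$. Each $g_j$ is balanced and feasible at $T_j$. Let $\chi_j$ be a continuous probability density on symmetric matrices, supported in $O_j$ and within distance $\delta$ of $T_j$. Set
\[
G(x,T)=\sum_jg_j(x)\chi_j(T)\qquad\text{and}\qquad\Gamma(\omega)=\iint\ell_\omega(x,T)G(x,T)\,dx\,dT.
\]
For small $\delta$ we have $G=G^+-G^-$, with $G^\pm\ge0$ continuous and compactly supported in $A$ and $R$ respectively. By \eqref{eq:upper} and \eqref{eq:lower},
\[
\Gamma(\omega)\ge c\,e^{t^2(M+3\gamma)}-O(e^{t^2(M+2\gamma)})>0\qquad\text{for }t\ge t_0,
\]
where $t_0$ does not depend on the $\chi_j$. On the compact set $\{t\le t_0\}$, the function $\Gamma$ converges uniformly to the left side of \eqref{eq:positive} as $\delta\to0$. We may therefore fix $\delta$ so that $\Gamma>0$ on all of $\Omega$.

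\emph{Step 4: the new test.}
Define
\[
u(x,T)=\int_{(0,\infty)^k}\frac Gh\bigl(D_\rho^{-1}x,\,D_\rho^{-1}TD_\rho^{-1}\bigr)\prod_i\frac{d\rho_i}{\rho_i}.
\]
On the support of $G$, the ratio $G/h$ is bounded, and the trace of each diagonal block of $T$ is bounded away from $0$ and $\infty$. So the integrand vanishes unless each $\log\rho_i$ lies in an interval whose length does not depend on $(x,T)$. Thus $u$ is bounded. By Assumption~\ref{as:inv}, $u\ge0$ on $A$, $u\le0$ on $R$, and $u=0$ elsewhere. Hence $\varphi'=\varphi+\epsilon u$ is a test for small $\epsilon>0$.

The map $(x,T)\mapsto(D_\rho x,D_\rho TD_\rho)$ has Jacobian $(\det D_\rho)^{p+2}$, and it multiplies $h$ by $(\det D_\rho)^{n-p-1}$. Using \eqref{eq:density},
\[
\e_{\mu,\Sigma}u=Z(\eta,K)\iiint\exp\{\eta^\top D_\rho x-\tr(KD_\rho TD_\rho)/2\}\,G(x,T)\,dx\,dT\,\nu(d\rho).
\]
Write $K=D_\sigma K'D_\sigma$ with $\sigma\in(0,\infty)^k$ and $K'\in\ck$. Write $\eta=tD_\sigma\theta$ with $t\ge0$ and $|\theta|=1$. Then $t=0$ exactly when $\mu=0$. Replacing each $\rho_i$ by $\rho_i/\sigma_i$ and using \eqref{eq:balanced} gives
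\[
\e_{\mu,\Sigma}u=Z(\eta,K)\,(\det D_\sigma)^{-(n+1)}\,t^2\,\Gamma(t,\theta,K').
\]
This is zero when $\mu=0$ and strictly positive otherwise.
\end{proof}

\subsection{Inadmissibility of cone tests}\label{sec:inadm}

It remains to find hidden seam points. We will use one observation twice: the right side of \eqref{eq:hidden} is always positive for a cone test. Indeed, by (F1) each $A_T$ contains a small positive multiple of $\theta$.

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}, case (i)]
Take $k=1$. Assumption~\ref{as:inv} holds because $a$, $d$ and $b(T)$ are scale invariant. Here
\[
\Psi_{\theta,K}(x,T)=\frac{(\theta^\top x)_+^2}{2\tr(KT)}.
\]
Choose $u_1$ in the open complement of $C\cup(-C)$. Choose an edge $x_0$ so short that $u_2=u_1-x_0$ is also in that complement. For $j=1,2$ and a small $\varepsilon>0$, put
\[
T_j=u_ju_j^\top+\varepsilon^2I,\qquad r_j=\|x_0\|_{T_j},\qquad x_j=\sqrt{b(T_j)}\,x_0/r_j .
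\]
By Proposition~\ref{prop:seam}, $(x_1,T_1)$ and $(x_2,T_2)$ are seam points.

The closed cone $C$ meets the line $\real u_j$ only at the origin. So there is $\kappa>0$, free of $\varepsilon$, with
\begin{equation}\label{eq:far}
\|\mu\|_{T_j}\ge\operatorname{dist}(\mu,\real u_j)/\varepsilon\ge\kappa|\mu|/\varepsilon\qquad\text{for all }\mu\in C.
\end{equation}
In particular $r_j\to\infty$ as $\varepsilon\to0$.

Fix $\beta\in(0,1)$ with $\beta^2>\max\mathcal I$, and let $y=\pm\beta u_j$. Then $T_j^{-1}y=y/(|u_j|^2+\varepsilon^2)$, so $a(y,T_j)\to\beta^2$ as $\varepsilon\to0$. By \eqref{eq:proj} and \eqref{eq:far},
\[
0\le a(y,T_j)-d(y,T_j)\le\frac{\varepsilon^2}{\kappa^2|u_j|^2}\to0.
\]
By (F3), $F(\beta^2,\beta^2,b)<0$ for all $b$ in the compact set $\mathcal I$. We can therefore fix $\varepsilon$ so small that
\begin{equation}\label{eq:choice}
\pm\beta u_j\in A_{T_j}\qquad\text{and}\qquad\sqrt{b(T_j)}\,(1+3/r_j)<\beta,\qquad j=1,2.
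\end{equation}

Next, $\|u_1\|_{T_1}\le1$, so $\|u_2\|_{T_1}\le1+r_1$. This gives $u_2u_2^\top\preceq(1+r_1)^2T_1$. As $\varepsilon^2I\preceq T_1$, we obtain $T_2\preceq(r_1+2)^2T_1$. Given $\theta$ and $K$, put
\[
s_j=\sqrt{\tr(KT_j)}\qquad\text{and}\qquad Q=\max_j|\theta^\top u_j|/s_j.
\]
Then $s_2\le(r_1+2)s_1$. Since $x_0=u_1-u_2$,
\[
\frac{|\theta^\top x_1|}{s_1}\le\frac{\sqrt{b(T_1)}}{r_1}\Bigl(\frac{|\theta^\top u_1|}{s_1}+\frac{s_2}{s_1}\,\frac{|\theta^\top u_2|}{s_2}\Bigr)\le\sqrt{b(T_1)}\,(1+3/r_1)\,Q.
\]
The same bound holds with the indices exchanged.

If $Q>0$, then by \eqref{eq:choice} the left side of \eqref{eq:hidden} is less than $\beta^2Q^2/2$, and one of the accepted points $\pm\beta u_j$ attains that value. If $Q=0$, the left side is zero and the right side is positive. Thus Assumption~\ref{as:hidden} holds, and Theorem~\ref{thm:criterion} applies.
\end{proof}

For a half-space there is no direction $u_1$ as above. We use its larger invariance group instead.

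\begin{proof}[\bf Proof of Theorem~\ref{thm:main}, case (ii)]
After a rotation, $C=\{\mu:\mu_1\ge0\}$. Take $k=p$. Every $D_\rho$ with $\rho\in(0,\infty)^p$ preserves $C$, and hence preserves $a$ and $d$. So Assumption~\ref{as:inv} holds. The set $\ck$ consists of the correlation matrices.

Let $e_1,\dots,e_p$ be the standard basis, and put $T_1=I-(e_1e_2^\top+e_2e_1^\top)/2$. The vector $e_2$ is an edge of $C$, and $\|e_2\|_{T_1}^2=4/3$. So $(x_1,T_1)$ is a seam point for $x_1=\sqrt{3b/4}\,e_2$. We take $J=1$. For $K\in\ck$ and $\rho\in[0,\infty)^p$,
\[
\tr(KD_\rho T_1D_\rho)=|\rho|^2-K_{12}\rho_1\rho_2\ge\rho_1^2-\rho_1\rho_2+\rho_2^2\ge\tfrac34\rho_2^2.
\]
Therefore $\Psi_{\theta,K}(x_1,T_1)\le b(\theta_2)_+^2/2$.

The point $y=\sqrt b\,T_1e_2=\sqrt b\,(e_2-e_1/2)$ has $a(y,T_1)=b$ and lies outside of $C$. By (F1) it belongs to the open set $A_{T_1}$, so $sy\in A_{T_1}$ for some $s>1$. Restricting $\rho$ to multiples of $e_2$ gives $\Psi_{\theta,K}(sy,T_1)\ge s^2b(\theta_2)_+^2/2$. This proves \eqref{eq:hidden} when $\theta_2>0$. When $\theta_2\le0$, its left side is zero and its right side is positive. Theorem~\ref{thm:criterion} completes the proof.
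\end{proof}

\begin{rem}
The test $\varphi'$ is randomized as a function of $(X,T)$, but no external randomization is needed. In a normal sample $S=Y^\top Y$, where $Y$ is an $n\times p$ matrix of residual contrasts. The matrix $YS^{-1/2}$ is independent of $(X,S)$, and its distribution is atomless and free of the parameters. It can supply the randomization.
\end{rem}

\begin{rem}
If $\varphi$ is similar or unbiased, then so is $\varphi'$. The improvement holds at every $\mu\ne0$, so the half-space test is also inadmissible when it is used against a smaller cone, as \citet{tang} proposed. Moreover, under zero-one loss a strictly improvable test is not Bayes for any proper prior that gives the alternative positive probability.
\end{rem}

Theorem~\ref{thm:main} also covers alternatives that are not convex.

\begin{exmp}
Suppose that the effects are known to share a sign, but the sign is unknown. Then $C=[0,\infty)^p\cup(-\infty,0]^p$. The vector $e_1$ is an edge, and $e_1-e_2\notin C\cup(-C)$. Thus the LRT against such concordant alternatives is strictly improvable.
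\end{exmp}

\section{Conclusion and future work}\label{sec:conc}

The likelihood ratio test of a normal mean against a one-sided alternative is inadmissible when the covariance matrix is unknown. Its power can be raised at every alternative without changing its error rate at any null parameter. The same is true of the union-intersection, half-space and conditional tests. Thus admissibility in Wald's sense cannot be a reason to prefer any one of these tests to the others.

We are not recommending the dominating test for use. It comes from a separation argument, and we have no numerical lower bound on its gain. It also rejects with small probability at some samples that point away from the cone, so the objections of \citet{pw99} to counter-intuitive rejection regions apply to it. It would be useful to know how large the gain can be, and whether it can be had from a test that is monotone in a natural sense.

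Among convex cones, Corollary~\ref{cor:main} leaves out only rays and linear subspaces. Some exclusion is necessary, because Hotelling's test is admissible for $C=\real^p$. For a ray or a proper subspace the boundary of the LRT is analytic, and our criterion says nothing. \citet{mp} treat the subspace problem among invariant tests. Another direction is to extend the criterion to matrices of means, as in order restricted multivariate analysis of variance.

\end{document}
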